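\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\threed}{{\mathbb R}^{3}}
\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}

\begin{document}

\title{A radial inequality and a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gressman, Krieger and Strain on global existence and decay for $\partial_t u=\{(-\triangle)^{-1}u\}\triangle u+\alpha u^2$. For radial $u\ge0$, Hardy's inequality yields
$$
\int_{\threed}u^3\le 2\int_{\threed}\{(-\triangle)^{-1}u\}\,|\nabla u|^2 ,
$$
so the $L^2$ norm of a solution cannot increase. A single weighted energy estimate then both constructs the solution and continues it for all time. Existence is obtained for $0\le\alpha\le1$ and decay for $0\le\alpha<1$, and the data need not be monotone.
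\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem on $[0,\infty)\times\threed$
\begin{equation}\label{model}
\partial_t u=a[u]\triangle u+\alpha u^2,\qquad u(0,x)=u_0(x)\ge0,
\end{equation}
in which the diffusion coefficient is the Newtonian potential
$$
a[u](x)\eqdef(-\triangle)^{-1}u(x)=\frac1{4\pi}\int_{\threed}\frac{u(y)}{|x-y|}\,dy .
$$
We write $\rho(x)\eqdef\sqrt{1+|x|^2}$ and $\|\cdot\|_p$ for the norm of $L^p(\threed)$. Integrals without limits are over $\threed$, and $\lesssim$ hides an absolute constant. Solutions obey the mass balance
\begin{equation}\label{mass}
\|u(t)\|_1+(1-\alpha)\int_0^t\|u(s)\|_2^2\,ds=\|u_0\|_1 .
\end{equation}

Krieger and Strain \cite{KS} proposed \eqref{model} as an isotropic model of the homogeneous Landau equation with Coulomb potential. They obtained global solutions for $\alpha<\frac23$, and Gressman, Krieger and Strain enlarged the range as follows.

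\begin{theorem}[{\cite[Theorem 2]{GKS}}]\label{thm:old}
Let $0\le\alpha<\frac{74}{75}$. Assume that $u_0\in L^1\cap L^{2+\delta}$, for a small $\delta>0$, is positive, radial and non-increasing, and that $\triangle(\rho^{1/2}u_0)\in L^2$. Then \eqref{model} has a global non-negative solution with
$$
u\in C^0([0,\infty),L^1\cap L^{2+\delta}\cap H^2),\qquad \rho^{1/2}\triangle u\in C^0([0,\infty),L^2),
$$
and $\|u(t)\|_q\to0$ as $t\to\infty$ for each $q\in(1,\frac{75}{74}]$.
\end{theorem}

The proof in \cite{GKS} bounds the $L^p$ norm for some $p$ slightly above $\frac32$ and refers to \cite{KS} for everything else. That includes a local theory based on evolution operators with H\"older estimates in time, the propagation of monotonicity, and a further estimate to pass from $L^p$ to $L^{2+\delta}$.

Later work reached $\alpha=1$. Gualdani and Guillen \cite{GG} treated radial non-increasing data by combining a comparison principle for the mass function with barriers and the De Giorgi--Nash--Moser and Schauder estimates. Bowman and Ji \cite{BJ} removed the symmetry assumption by proving that the Fisher information decreases, following Guillen and Silvestre \cite{GS}.

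Our aim is a proof of Theorem \ref{thm:old} that needs none of these tools. Let $X$ be the space of \emph{radial} functions with finite norm
$$
\|u\|_X\eqdef\|u\|_1+\|\rho^{1/2}\triangle u\|_2 .
$$
The Fourier transform shows that $X\subset H^2$, so elements of $X$ are bounded and continuous. Evolution equations are understood in time-integrated form in $L^2$.

\begin{theorem}\label{thm:main}
Let $0\le\alpha\le1$, and let $u_0\in X$ be non-negative and not identically zero. Then \eqref{model} has a unique non-negative solution $u\in C^0([0,\infty),X)$. It satisfies \eqref{mass}, and $\|u(t)\|_2$ is non-increasing. If $\alpha<1$, then
\begin{equation}\label{decay}
\|u(t)\|_q\le\|u_0\|_1^{1/q}\,\big((1-\alpha)t\big)^{-(1-1/q)},\qquad t>0,\quad q\in(1,2].
\end{equation}
\end{theorem}

This contains Theorem \ref{thm:old}. Indeed, the data there satisfy $u_0\le\|u_0\|_1|x|^{-3}$ by monotonicity. Hence $\rho^{1/2}u_0$ lies in $L^2$, and therefore in $H^2$. Since the derivatives of $\rho^{-1/2}$ are $O(\rho^{-1/2})$, we get $u_0\in X$. Also $X$ embeds in $L^1\cap L^{2+\delta}\cap H^2$.

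The proof rests on two observations. The first is that radial functions $u\ge0$ satisfy
\begin{equation}\label{ineq}
\int u^3\le2\int a[u]\,|\nabla u|^2 ,
\end{equation}
which controls the $L^2$ norm directly. The second is that the weight $\rho$ cancels the decay of $a[u]$, so that the equation for $\triangle u$ is coercive in $L^2(\rho\,dx)$. The resulting energy estimate gives local existence, and together with the $L^2$ bound it gives global existence. Apart from Sobolev's inequality, we quote only Newton's formula, Hardy's inequality, and J.-L. Lions' theorem on linear parabolic equations.

The idea of making a Lebesgue norm monotone through an inequality like \eqref{ineq} is due to \cite{GKS}. The space for $\triangle u$ and the linearization \eqref{linear} come from \cite{KS}. Weighted Hardy inequalities were used to obtain monotone $L^p$ norms in \cite{GG2}, for kernels less singular than the Coulomb kernel, and in \cite{Sn}, for an isotropic Boltzmann model. In view of \cite{GG,BJ}, we claim novelty for the argument and not for the range of $\alpha$.

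Section \ref{sec:L2} shows how \eqref{ineq} enters, and Section \ref{sec:const} compares its constant with those in \cite{GKS}. We prove \eqref{ineq} in Section \ref{sec:ineq} and construct local solutions in Section \ref{sec:local}. Section \ref{sec:global} completes the proof of Theorem \ref{thm:main}.

\subsection{Computations with the $L^2$ norm}\label{sec:L2}
If $b$, $\nabla b$ and $\triangle b$ are bounded and $y\in H^2$, then
\begin{equation}\label{parts}
\int b\,y\triangle y=-\int b\,|\nabla y|^2+\frac12\int y^2\triangle b .
\end{equation}
Likewise, $\int b\,y_+\triangle y$ equals the right side with $y$ replaced by its positive part $y_+$. Let $u\in C^0([0,T],X)$ be a non-negative solution of \eqref{model} with $\alpha\le1$. Taking $b=a[u]$ in \eqref{parts} and then using \eqref{ineq}, we find
\begin{equation}\label{L2}
\frac12\frac{d}{dt}\int u^2=-\int a[u]\,|\nabla u|^2+\Big(\alpha-\frac12\Big)\int u^3\le0 .
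\end{equation}

\subsection{The constant in the inequality}\label{sec:const}
The scalar inequality of \cite{GKS} gives \eqref{ineq} with $\frac94$ in place of $2$, which suffices for \eqref{L2} only when $\alpha\le\frac{17}{18}$. Neither constant is optimal. The Landau kernel is at most $(8\pi|x|)^{-1}$ times the identity matrix, so the Landau version of the inequality in \cite{GKS} implies \eqref{ineq} with the constant $\frac98$, even without symmetry. We do not use this remark, since the radial case has the following direct proof.

\section{The radial inequality}\label{sec:ineq}

For radial $v\in L^1\cap L^\infty$, let $\bar v(x)$ be the mean of $v$ over the ball $\{|y|<|x|\}$. Newton's formula \cite[Theorem 9.7]{LL} and its derivative read
\begin{equation}\label{newton}
a[v](x)=\frac1{4\pi}\int\frac{v(y)\,dy}{\max\{|x|,|y|\}},\qquad \nabla a[v](x)=-\frac x3\,\bar v(x).
\end{equation}

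\begin{theorem}\label{thm:ineq}
Inequality \eqref{ineq} holds for all radial $u\ge0$ in $L^1\cap H^2$.
\end{theorem}

\begin{proof}
Put $a=a[u]$. Keeping only $|y|<|x|$ in \eqref{newton} gives $a\ge\frac13|x|^2\bar u$, and so $|\nabla a|^2\le\frac13a\bar u$. Therefore
$$
\int u^3=-\int u^2\triangle a=2\int u\,\nabla u\cdot\nabla a\le\int a\,|\nabla u|^2+\frac13\int u^2\bar u .
$$
In the volume variable $s=\frac{4\pi}3|x|^3$ we have $\bar u=\frac1s\int_0^su$. Hardy's inequality \cite[Theorem 327]{HLP} thus states that $\|\bar u\|_3\le\frac32\|u\|_3$. By H\"older's inequality the last term above is at most $\frac12\int u^3$, and \eqref{ineq} follows.
\end{proof}

\section{The local theory}\label{sec:local}

Throughout, $0\le\alpha\le1$. For $0\le v\in X$, formula \eqref{newton} and the bound $\max\{|x|,|y|\}\le\rho(x)\rho(y)$ give
\begin{equation}\label{abounds}
\frac1{4\pi}\int\frac v\rho\le\rho\,a[v]\lesssim\|v\|_1+\|v\|_2,\qquad \rho\,|\nabla a[v]|\lesssim\|v\|_1+\|v\|_\infty .
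\end{equation}
As in Strauss \cite{St}, a radial function obeys $r^2v(r)^2\le2\int_r^\infty|vv'|s^2\,ds\le\|v\|_{H^1}^2$. Since $H^{7/4}\subset L^\infty$, it follows that
\begin{equation}\label{product}
\|\rho v\|_\infty\lesssim\|v\|_{H^{7/4}},\qquad \|\rho\nabla(v^2)\|_2\lesssim\|v\|_{H^{7/4}}\|v\|_{H^1}.
\end{equation}

By a \emph{bump} we mean a function $\psi=\varepsilon\sigma_+^2$, where $\sigma=R^2-|x-x_0|^2$ and $\varepsilon,R>0$. It lies in $H^2$, and on its support $\triangle\psi=\varepsilon(8R^2-20\sigma)$. Because $20^2<4\cdot8\cdot13$, we have
\begin{equation}\label{bump}
\triangle\psi\ge-13R^{-2}\psi .
\end{equation}
Every $u_0$ in Theorem \ref{thm:main} is continuous, and so lies above some bump.

We also fix cutoffs $\chi_n(x)=\chi(x/n)$, where $\chi$ is smooth, radial and non-increasing, equals $1$ for $|x|\le1$, and vanishes for $|x|\ge2$.

\subsection{The linear equation}
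We use Lions' theorem in the following form; see \cite[Theorem 10.9]{Br} and \cite[Chapter III, Lemma 1.2]{Te}. Let $V\subset H\subset V'$, where $V$ and $H$ are separable Hilbert spaces and $V$ is densely and continuously embedded in $H$. Let $B(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $B(t;w,w)\ge c\|w\|_V^2-C\|w\|_H^2$ for some $c>0$. Given $w_0\in H$ and $F\in L^2(0,T;V')$, there is $w\in C^0([0,T],H)\cap L^2(0,T;V)$ with $w'\in L^2(0,T;V')$ and $w(0)=w_0$, such that for almost every $t$
$$
\la w',z\ra+B(t;w,z)=\la F,z\ra\qquad\text{for all }z\in V.
$$
Moreover $\|w\|_H^2$ is absolutely continuous, with derivative $2\la w',w\ra$.

\begin{lemma}\label{lem:linear}
Let $u_0\in X$ lie above a bump $\psi$ of radius $R$. Let $0\le v\in C^0([0,T],L^2)$ be bounded in $X$, and suppose that $a=a[v]$ satisfies $0<\kappa\le\rho a\le A$. Then
\begin{equation}\label{linear}
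\partial_tu=a\triangle u+\alpha v^2,\qquad u(0)=u_0,
\end{equation}
has a unique solution $u\in C^0([0,T],X)$. It belongs to $L^2(0,T;H^3)$, the function $\rho\,\partial_tu$ is bounded in $L^2$, and
\begin{gather}
\frac d{dt}\|\rho^{1/2}\triangle u\|_2^2+\kappa\|\nabla\triangle u\|_2^2\le C(\kappa,A)\big(\|\triangle u\|_2^2+\|v\|_{H^{7/4}}^2\|v\|_{H^1}^2\big),\label{energy}\\
u(t)\ge e^{-\lambda t}\psi,\qquad\lambda\eqdef13AR^{-2},\label{lower}\\
\|u(t)\|_1=\|u_0\|_1+\int_0^t\!\!\int(\alpha v^2-uv).\label{linmass}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Existence and \eqref{energy}.} We first solve the equation $\partial_tw=\triangle(aw+\alpha v^2)$, which $\triangle u$ should satisfy. Let $H$ be the radial subspace of $L^2(\rho\,dx)$, let $V=H\cap H^1$, and set
$$
B(t;w,z)=\int\nabla(aw)\cdot\nabla(\rho z),\qquad \la F,z\ra=-\alpha\int\nabla(v^2)\cdot\nabla(\rho z).
$$
Since $|\nabla(\rho z)|\le\rho(|\nabla z|+|z|)$, the form $B$ is bounded by \eqref{abounds}, and
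$$
|\la F,z\ra|\le\|\rho\nabla(v^2)\|_2\big(\|\nabla z\|_2+\|z\|_2\big).
$$
One integration by parts, together with $\triangle a=-v$ and $\triangle\rho\le3$, gives
$$
B(t;w,w)=\int\rho a\,|\nabla w|^2+\frac12\int(\rho v-a\triangle\rho)\,w^2\ge\kappa\|\nabla w\|_2^2-\frac32A\|w\|_2^2 .
$$
So Lions' theorem provides $w$ with $w(0)=\triangle u_0$. Taking $z=\varphi/\rho$ with $\varphi\in C_c^\infty$ radial shows that $\partial_tw=\triangle(aw+\alpha v^2)$ in distributions. Define
$$
u(t)\eqdef u_0+\int_0^t(aw+\alpha v^2)\,ds .
$$
Then $\triangle u=w$. Hence $u$ solves \eqref{linear} and lies in $C^0([0,T],H^2)\cap L^2(0,T;H^3)$, and $\rho\,\partial_tu$ is bounded in $L^2$ by \eqref{product}. Taking $z=w$ and using \eqref{product} and Young's inequality gives \eqref{energy}.

\emph{Uniqueness and \eqref{lower}.} If $\partial_ty\le a\triangle y$ and $y(0)\le0$, then by \eqref{parts}
$$
\frac12\frac d{dt}\|y_+\|_2^2\le-\int a\,|\nabla y_+|^2-\frac12\int v\,y_+^2\le0,
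$$
so $y\le0$. This applies to the difference of two solutions. By \eqref{bump} and $a\le A$, it also applies to $y=e^{-\lambda t}\psi-u$.

\emph{Proof of \eqref{linmass}.} Testing \eqref{linear} with $\chi_n$ gives
$$
\frac d{dt}\int u\chi_n=\int(\alpha v^2-uv)\chi_n+\int u\,(2\nabla a\cdot\nabla\chi_n+a\triangle\chi_n).
$$
By \eqref{abounds} the last bracket is $O(n^{-2})$ on a set of volume $O(n^3)$, so it tends to zero in $L^2$. As $u\ge0$, integration in time and monotone convergence give \eqref{linmass}. In particular $\|u(t)\|_1$ is continuous. Since $u$ is continuous in $L^\infty$, Scheff\'e's lemma shows that it is continuous in $L^1$. Thus $u\in C^0([0,T],X)$.
\end{proof}

\subsection{The fixed point}

\begin{lemma}\label{lem:local}
Let $u_0$ lie above a bump $\psi$, with $\|u_0\|_X\le N$. There is $T=T(N,\psi)>0$ such that \eqref{model} has a solution $u\in C^0([0,T],X)$ with $u\ge\psi/2$. On any time interval, non-negative solutions that are continuous in $X$ are determined by their initial data.
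\end{lemma}

\begin{proof}
Let $S$ be the set of $v$ with $\rho(v-u_0)\in C^0([0,T],L^2)$ such that $v(t)\ge\psi/2$ and $\|v(t)\|_X\le2N$ for all $t$. It contains $v\equiv u_0$. By Fatou's lemma and weak lower semicontinuity, it is complete for the distance $\sup_t\|\rho(v_1-v_2)\|_2$. By \eqref{abounds}, Lemma \ref{lem:linear} applies to each $v\in S$, with $\kappa$ and $A$ depending only on $N$ and $\psi$. Call the solution $\Phi(v)$. Estimates \eqref{energy}--\eqref{linmass} and Gronwall's inequality show that $\Phi(S)\subset S$ once $T$ is small in terms of $N$ and $\psi$.

For $v_1,v_2\in S$, put $u_i=\Phi(v_i)$, $z=u_1-u_2$, $y=v_1-v_2$ and $a=a[v_1]$. Then $\rho z$ is Lipschitz in time with values in $L^2$, and
\begin{equation}\label{diff}
\partial_tz=a\triangle z+a[y]\triangle u_2+\alpha(v_1+v_2)y,\qquad z(0)=0.
\end{equation}
We pair this equation with $\rho^2z$. By \eqref{newton},
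$$
\triangle(\rho^2a)=6a+4x\cdot\nabla a-\rho^2v_1\le6A.
$$
Apply \eqref{parts} with $b=\rho^2a\chi_n$. The terms with derivatives of $\chi_n$ are $O(\int_{|x|>n}z^2)$ by \eqref{abounds}, so in the limit
$$
\int\rho^2a\,z\triangle z\le3A\|z\|_2^2 .
$$
Next, \eqref{newton} and the Cauchy--Schwarz inequality give
$$
|a[y](x)|^2\lesssim\|\rho y\|_2^2\int_0^\infty\frac{ds}{\max\{1,|x|,s\}^2}\lesssim\frac{\|\rho y\|_2^2}{\rho(x)} .
$$
Hence $\|\rho\,a[y]\triangle u_2\|_2\lesssim\|u_2\|_X\|\rho y\|_2$. The $v_i$ are bounded, and so \eqref{diff} yields
\begin{equation}\label{contract}
\frac d{dt}\|\rho z\|_2^2\le C(N)\big(\|\rho z\|_2^2+\|\rho y\|_2^2\big).
\end{equation}
After decreasing $T$, the map $\Phi$ is therefore a contraction. Its fixed point is the required solution.

Finally, let $u_1,u_2$ be non-negative solutions of \eqref{model} with the same data, both continuous in $X$. Then $\rho\,\partial_tu_i$ is bounded in $L^2$ on compact intervals, by \eqref{abounds} and \eqref{product}. The proof of \eqref{contract} applies with $v_i=u_i$ and $y=z$, and Gronwall's inequality gives $z=0$.
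\end{proof}

\section{The consequences}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a bump $\psi\le u_0$. Let $T_*$ be the supremum of those $T$ for which \eqref{model} has a solution in $C^0([0,T],X)$ lying above a positive multiple of $\psi$. By Lemma \ref{lem:local}, $T_*>0$ and these solutions agree, so they define $u$ on $[0,T_*)$. Lemma \ref{lem:linear} applies with $v=u$ on each $[0,T]$ with $T<T_*$. By its uniqueness statement, $u$ satisfies \eqref{energy}--\eqref{linmass}.

Now \eqref{linmass} is \eqref{mass}, and \eqref{L2} holds by Theorem \ref{thm:ineq}. Thus $\|u(t)\|_1$ and $\|u(t)\|_2$ are non-increasing. By \eqref{abounds}, one constant $A$, and hence one $\lambda$, serves on all of $[0,T_*)$.

Suppose that $T_*<\infty$. By \eqref{lower}, $u$ stays above the fixed bump $\psi_*=e^{-\lambda T_*}\psi$. By \eqref{abounds} again, one constant $\kappa>0$ serves on all of $[0,T_*)$. Put $D=\|u(t)\|_{H^3}$. For $0\le s\le3$, H\"older's inequality on the Fourier side gives $\|u\|_{H^s}\le\|u_0\|_2^{1-s/3}D^{s/3}$. Also $D^2\lesssim\|u_0\|_2^2+\|\nabla\triangle u\|_2^2$. So \eqref{energy} becomes
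$$
\frac d{dt}\|\rho^{1/2}\triangle u\|_2^2\le-cD^2+C\big(1+D^{4/3}+D^{11/6}\big)\le C',
$$
with $c>0$, $C$ and $C'$ independent of $t$. Hence $N=\sup_{t<T_*}\|u(t)\|_X$ is finite. From any $t<T_*$, Lemma \ref{lem:local} continues $u$ for the fixed time $T(N,\psi_*)$, keeping it above $\psi_*/2$. This contradicts the definition of $T_*$. Therefore $T_*=\infty$, and uniqueness is part of Lemma \ref{lem:local}.

For $\alpha<1$, the monotonicity of the $L^2$ norm and \eqref{mass} give
$$
t\,\|u(t)\|_2^2\le\int_0^t\|u(s)\|_2^2\,ds\le\frac{\|u_0\|_1}{1-\alpha}.
$$
Inserting this and $\|u(t)\|_1\le\|u_0\|_1$ in $\|u\|_q\le\|u\|_1^{2/q-1}\|u\|_2^{2-2/q}$ proves \eqref{decay}.
\end{proof}

\end{document}
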